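\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\Dsm}{\mathrm{Diff}^\infty}
\newcommand{\Dfo}{\widehat{\mathrm{Diff}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Borel's theorem and groups of formal diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Borel's theorem on smooth functions with prescribed Taylor
series does not extend to groups of diffeomorphisms. In every dimension
$n\geq 2$ there is a finitely generated group of formal diffeomorphisms,
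with rational coefficients, that cannot be lifted to a group of smooth
germs. This gives a negative answer to the realization problem for groups
raised by Cerveau and Garba Belko. In the plane the group has three
generators, and its relations cannot be satisfied even by homeomorphisms
with the right expansions up to order three. In dimension $n\geq 8$ the
failure occurs for $\Z^2$: we attach to a complex power series two
commuting formal diffeomorphisms, which have commuting smooth lifts
exactly when the series converges. It follows that all formal actions of a
finitely generated abelian group can be lifted if and only if its rank is
at most one.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that relations between formal
diffeomorphisms can be impossible to reproduce with smooth maps. We give
explicit examples in every dimension greater than one.

\smallskip

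Let $\Dsm(\R^n,0)$ be the group of germs of smooth diffeomorphisms fixing
the origin, and $\Dfo(\R^n,0)$ the group of formal diffeomorphisms. By
Borel's theorem, the homomorphism
\begin{equation}\label{taylor}
j:\Dsm(\R^n,0)\longrightarrow \Dfo(\R^n,0)
\end{equation}
that sends a germ to its Taylor series is onto. Under the name of
{\em Borel's theorem with constraints}, Cerveau and Garba Belko \cite{CG}
raised the problem of choosing such lifts compatibly with an algebraic
structure. For groups, the question is whether \eqref{taylor} admits a
homomorphic section over a given finitely generated subgroup.

\smallskip

The earlier results known to us are positive. Free groups lift for trivial
reasons, and finite groups lift by averaging. Cantat, Cerveau, Guirardel
and Souto \cite[Theorem C]{CCGS} proved, by means of a theorem of Takens
\cite{Ta}, that every faithful representation of a closed orientable
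surface group in $\Dfo(\R,0)$ lifts. For the analogous question about
algebras, Shiota \cite{Sh} showed that the Taylor map on germs of
functions of one variable has a multiplicative linear section.

\smallskip

We prove that the answer for groups is negative for all $n\geq2$
(Theorem \ref{alln}). In particular, the homomorphism \eqref{taylor} does
not split in these dimensions, even if no continuity is required of the
section.

\smallskip

The planar example is generated by four series in one complex variable,
one of them redundant, which satisfy
\begin{equation}\label{rel}
ha=a^2h,\qquad hb=b^4h,\qquad t^2=ab .
\end{equation}
Here $h$ is a dilation, and the first two relations say that $a$ and $b$
are flows of homogeneous vector fields of two different degrees. Rescaling
by powers of $h$ shows that any lifts of $a$ and $b$ are simultaneously
semiconjugate to $a$ and $b$. A lift of $t$ is then determined twice, by
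the forward and by the backward orbits of $ab$, and the two determinations
disagree. The argument uses only continuity and expansions up to order
three (Theorem \ref{plane}).

\smallskip

The ingredients have classical antecedents. Rescaling arguments for the
relation $ha=a^2h$ are familiar in one-dimensional dynamics (see for
instance \cite{BW}). The mismatch between the two square roots of a
parabolic germ is the phenomenon studied by Baker \cite{Ba}, \'Ecalle
\cite{Ec} and Voronin \cite{Vo}. On its own it is an obstruction only to
{\em holomorphic} square roots, and a flat perturbation of the germ
removes it. The role of the scaling relations is to forbid such
perturbations.

\smallskip

We then turn to the single relation $fg=gf$. For $n\geq8$ we attach to a
series $\psi\in z^2\C[[z]]$ a commuting pair in $\Dfo(\R^n,0)$, and we
prove that it has commuting smooth lifts if and only if $\psi$ converges
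(Theorem \ref{pair}). The mechanism is different. We show that the lifts
must fix a surface pointwise, and that their multipliers along this
surface satisfy the Cauchy--Riemann equations. Since commuting
diffeomorphisms need not belong to flows, these equations have to be
extracted from the discrete relation itself.

\smallskip

This determines the finitely generated abelian groups for which Borel's
theorem holds in all dimensions: they are the groups of rank at most one
(Theorem \ref{abelian}). The realization problem for $n=1$ is not settled
here.

\section{Realizations of virtually free groups}

A smooth germ is called {\em flat} if its Taylor series at the origin is
zero. Products and powers of maps denote composition.

\begin{Def}
A {\em realization} of a homomorphism $\hat\rho:\Gamma\to\Dfo(\R^n,0)$ is
a homomorphism $\rho:\Gamma\to\Dsm(\R^n,0)$ with $j\circ\rho=\hat\rho$. A
realization of a subgroup of $\Dfo(\R^n,0)$ is a realization of its
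inclusion.
\end{Def}

We first record the positive result given by Bochner's averaging argument
\cite{Bo}.

\begin{Pro}\label{vfree}
If $\Gamma$ is finitely generated and virtually free, then every
homomorphism $\hat\rho:\Gamma\to\Dfo(\R^n,0)$ has a realization.
\end{Pro}

\begin{proof}
A formal or smooth action $\rho$ of a finite group $C$ is conjugated to
its linear part by $|C|^{-1}\sum_{c}(D_0\rho(c))^{-1}\rho(c)$. Applying
Borel's theorem to this conjugacy shows that formal actions of $C$ have
realizations.

Next let $\rho,\rho'$ be smooth actions of $C$ whose Taylor series are
conjugated by a formal diffeomorphism $\hat\theta$. Then $\rho$ and
$\rho'$ are conjugated by a smooth germ with Taylor series $\hat\theta$.
Indeed, we may assume that both actions are linear, and take
$|C|^{-1}\sum_c\rho'(c)^{-1}\theta\rho(c)$, where $j(\theta)=\hat\theta$.

By \cite{KPS}, $\Gamma$ is the fundamental group of a finite graph of
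finite groups. Realize each vertex group. Proceeding along a maximal tree,
use the previous paragraph with $\hat\theta=\id$ to make these
realizations agree on the edge groups. For each remaining edge, use it
with $\hat\theta$ the image of the stable letter.
\end{proof}

\section{Rigidity of the scaling relations}\label{scaling}

We identify $\R^2$ with $\C$, so that invertible series in $z\C[[z]]$ are
elements of $\Dfo(\R^2,0)$. Put
\begin{equation}\label{gens}
h(z)=\frac z2,\qquad a(z)=\frac{z}{1+100z},\qquad
b(z)=\frac{z}{\sqrt{1+z^2}} .
\end{equation}
The constant $100$ serves only to make the later estimates easy. There is
a unique series
\[
t(z)=z+\sum_{k\geq2}t_kz^k=z-50z^2+\cdots
\]
with $t^2=ab$. Indeed, the coefficient of $z^k$ in $t^2$ is $2t_k$ plus an
integral polynomial in $t_2,\dots,t_{k-1}$. This also shows that the $t_k$
are rational.

\smallskip

In the coordinate $w=1/z$ we have
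\[
h(w)=2w,\qquad a(w)=w+100,\qquad b(w)=w\sqrt{1+w^{-2}},
\]
and the relations \eqref{rel} are immediate. Until the end of the proof of
Theorem \ref{plane}, germs written in $w$ are germs at $w=\infty$.

\begin{Pro}\label{semi}
Let $H,A,B$ be continuous germs such that
\begin{equation}\label{asym}
H(w)=2w+o(1),\quad A(w)=w+100+o(1),\quad
B(w)=w+\frac1{2w}+o\Big(\frac1{|w|}\Big),
\end{equation}
and suppose that $HA=A^2H$ and $HB=B^4H$. Then there is a continuous germ
$\phi(w)=w+o(1)$ with $\phi A=a\phi$ and $\phi B=b\phi$.
\end{Pro}

\begin{proof}
Let $(C,d,c)$ stand for $(A,1,100)$ or $(B,2,1)$. In both cases
\begin{equation}\label{both}
HC=C^{2^d}H,\qquad (C(w))^d=w^d+c+o(1).
\end{equation}
Choose representatives and $R>0$ such that, for $|w|\geq R$, the first
identity holds, $|H(w)-2w|\leq1$, and $|(C(w))^d-w^d|\leq101$.

For $|w|\geq R+1$ set $w_n=H^n(w)$. By induction, $|2^{-n}w_n-w|\leq1$,
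and so $|w_n|\geq2^n(|w|-1)$. The limit
\[
\phi(w)=\lim_{n\to\infty}2^{-n}w_n
=w+\sum_{k\geq0}2^{-k-1}\big(H(w_k)-2w_k\big)
\]
is uniform. Thus $\phi$ is continuous and $\phi(w)=w+o(1)$.

Now take $w$ so large that $(|w|-1)^d\geq R^d+101$ and $|C(w)|\geq R+1$.
For $0\leq k\leq2^{dn}$, induction on $k$ gives
\begin{equation}\label{far}
|C^k(w_n)|^d\geq|w_n|^d-101k\geq(2^nR)^d .
\end{equation}
The relation in \eqref{both} can therefore be applied at all these points,
and induction on $n$ gives $H^n(C(w))=C^{2^{dn}}(w_n)$. By \eqref{both}
and \eqref{far},
\[
\big(H^n(C(w))\big)^d=w_n^d+2^{dn}\big(c+o(1)\big)\qquad(n\to\infty).
\]
Dividing by $2^{dn}$ we obtain $(\phi(C(w)))^d=(\phi(w))^d+c$. For $d=1$
this is $\phi A=a\phi$. For $d=2$ it says that $\phi(B(w))$ and
$b(\phi(w))$ have the same square. Both are $w+o(1)$, so they are equal
for large $w$.
\end{proof}

\section{A group without realization in the plane}

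We now study the square roots of $u=ab$. This germ and its inverse are
\[
u(w)=100+\beta_+(w),\qquad u^{-1}(w)=\beta_-(w-100),\qquad
\beta_\pm(w)=w\sqrt{1\pm w^{-2}} .
\]
For $|w|>20$ we have $|\beta_\pm(w)+w|\geq|w|$ and
$\beta_\pm'(w)=w/\beta_\pm(w)$, whence
\[
|\beta_\pm(w)-w|\leq|w|^{-1},\qquad|\beta_\pm'(w)-1|\leq2|w|^{-2}.
\]
Consider the half-planes
\[
\Omega_+=\{\re w>20\},\qquad\Omega_-=\{\re w<80\}.
\]
On $\Omega_+$ the map $u$ increases real parts by at least $99$, and on
$\Omega_-$ the map $u^{-1}$ decreases them by at least $99$. Since
$\sum_{k\geq0}2(20+99k)^{-2}<0.006$, the derivatives $(u^{\pm n})'$
converge uniformly on $\Omega_\pm$ to holomorphic functions that differ
from $1$ by less than $1/100$.

\smallskip

Let $\Phi_\pm$ be primitives of these limits. They are the Fatou
coordinates of $u$. Integration along segments gives, for
$p,q\in\Omega_\pm$,
\begin{gather}
\Phi_\pm(q)-\Phi_\pm(p)=\lim_{n\to\infty}
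\big(u^{\pm n}(q)-u^{\pm n}(p)\big),\label{fatou}\\
|\Phi_\pm(q)-\Phi_\pm(p)-(q-p)|\leq|q-p|/100 .\label{lip}
\end{gather}
In particular $\Phi_\pm$ is injective. From the construction we also have
\begin{equation}\label{der}
\Phi_+'=u'\cdot(\Phi_+'\circ u),\qquad
\Phi_+'(w)\to1\quad\text{as }\re w\to+\infty .
\end{equation}

\smallskip

The next statement expresses the disagreement of the two square roots.
Liouville's theorem is used in it as in Ushiki's proof of the splitting of
separatrices \cite{Us}.

\begin{Pro}\label{stokes}
Let $S$ be the strip $20<\re p<29$. The points $p\in S$ for which there
exists $q\in\Omega_+\cap\Omega_-$ with
\begin{equation}\label{match}
\Phi_+(q)-\Phi_+(p)=\Phi_-(q)-\Phi_-(p)=50
\end{equation}
form a discrete subset of $S$.
\end{Pro}

\begin{proof}
The point $p$ and the disk $|q-p-50|\leq1$ lie in $\Omega_+$ when
$\re p>20$, and in $\Omega_-$ when $\re p<29$. On this disk the right-hand
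side of \eqref{lip} is at most $0.51$. By Rouch\'e's theorem the equation
$\Phi_\pm(q)=\Phi_\pm(p)+50$ has a solution in the disk. Hence
\[
t_\pm(p)=\Phi_\pm^{-1}\big(\Phi_\pm(p)+50\big)
\]
are holomorphic functions, on $\re p>20$ and on $\re p<29$ respectively,
and they satisfy $|t_\pm(p)-p-50|<1$. Condition \eqref{match} implies
$t_+(p)=t_-(p)$, so it is enough to show that $t_+$ and $t_-$ are not
identical on $S$.

If they were, they would define an entire function at bounded distance
from the identity. This function would be a translation $p\mapsto p+s$
with $|s-50|<1$. Then $\Phi_+'$ would have period $s$, and \eqref{der}
would give first $\Phi_+'\equiv1$ and then $u'\equiv1$. This is false.
\end{proof}

We can now prove the result in the plane, in a form that involves only
finitely many Taylor coefficients.

\begin{The}\label{plane}
There are no germs of homeomorphisms $H,A,B,T$ of $(\C,0)$ with
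\begin{align*}
H(z)&=z/2+o(|z|^2), & A(z)&=z-100z^2+o(|z|^2),\\
B(z)&=z-z^3/2+o(|z|^3), & T(z)&=z-50z^2+o(|z|^2),
\end{align*}
such that $HA=A^2H$, $HB=B^4H$ and $T^2=AB$. In particular, the subgroup
$\Gamma=\langle h,a,t\rangle$ of $\Dfo(\R^2,0)$ has no realization.
\end{The}

\begin{proof}
Suppose that such germs exist. In the coordinate $w$ they satisfy
\eqref{asym}, and $T(w)=w+50+o(1)$. Let $\phi$ be given by Proposition
\ref{semi}. The germ $U=AB=T^2$ commutes with $T$, so
\begin{equation}\label{inter}
\phi\,U^{\pm1}=u^{\pm1}\phi,\qquad(\phi T)\,U^{\pm1}=u^{\pm1}(\phi T).
\end{equation}
Choose $R$ such that, for $|w|\geq R$, these identities hold and
\[
|U^{\pm1}(w)-w\mp100|\leq1,\quad|\phi(w)-w|\leq1,\quad
|\phi(T(w))-w-50|\leq1 .
\]

Let $L$ be the half-line of points $w=25+iy$ with $y\geq2R+25$. For
$w\in L$ and $n\in\Z$,
\[
|w+100n|-|n|\geq\tfrac12\big(y+100|n|-25\big)-|n|\geq R+49|n| .
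\]
By induction on $|n|$, all the points $w_n=U^n(w)$ are defined and satisfy
$|w_n-w-100n|\leq|n|$. The orbit of $w$ thus remains in $|w|\geq R$ and
tends to infinity in both directions.

Set $p=\phi(w)$ and $q=\phi(T(w))$. Then $p\in S$ and
$q\in\Omega_+\cap\Omega_-$, and \eqref{inter} gives
\[
u^n(q)-u^n(p)=\phi(T(w_n))-\phi(w_n)\longrightarrow50
\qquad(n\to\pm\infty).
\]
By \eqref{fatou}, condition \eqref{match} holds at every point of
$\phi(L)$. But $\phi(L)$ is connected and unbounded, which contradicts
Proposition \ref{stokes}.

Finally, $\Gamma$ contains $b=a^{-1}t^2$, and a realization of $\Gamma$
would provide germs $H,A,B,T$ as in the statement.
\end{proof}

The higher dimensions reduce to the plane by adding a reflection.

\begin{The}\label{alln}
For every $n\geq2$ there is a subgroup of $\Dfo(\R^n,0)$, generated by at
most four elements with rational coefficients, that has no realization.
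Hence the homomorphism \eqref{taylor} does not split.
\end{The}

\begin{proof}
For $n>2$ write $\R^n=\C\times\R^{n-2}$. Take the group generated by
$\Gamma\times\{\id\}$ and the central involution $\sigma(z,y)=(z,-y)$.
Suppose that $\rho$ is a realization. The germ
$\theta=\frac12(\id+\sigma\rho(\sigma))$ has Taylor series $\id$ and
satisfies $\theta\rho(\sigma)=\sigma\theta$. Conjugating by $\theta$, we
may assume that $\rho(\sigma)=\sigma$. The image of $\rho$ then preserves
the fixed plane $y=0$ of $\sigma$. Restriction to this plane gives a
realization of $\Gamma$, contrary to Theorem \ref{plane}.
\end{proof}

\section{The fixed surface of a commuting pair}\label{fixed}

From now on $n\geq8$, and we use coordinates
\[
(z,\ve,x),\qquad z,\ve\in\C,\qquad x=(s_1,s_2,y)\in\C^2\times\R^{n-8}.
\]
For a series $\chi\in\C[[z]]$ and $c\in\C$ put
\[
\Delta_c\chi(z,\ve)=\frac1\ve\int_z^{z+c\ve}\chi(\xi)\,d\xi
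=c\,\chi(z)+\frac{c^2}2\,\ve\,\chi'(z)+\cdots\in\C[[z,\ve]].
\]
Fix $\psi\in z^2\C[[z]]$, and let $\psi_1(z)=z$ and $\psi_2=\psi$. We
define $f,g\in\Dfo(\R^n,0)$ by
\begin{equation}\label{fg}
\begin{aligned}
f&=\big(z+\ve,\ \ve,\ 2i\,e^{\Delta_1\psi_1}s_1,\
3i\,e^{\ve+\Delta_1\psi_2}s_2,\ 4y\big),\\
g&=\big(z+i\ve,\ \ve,\ e^{\Delta_i\psi_1}s_1,\
e^{\Delta_i\psi_2}s_2,\ y\big).
\end{aligned}
\end{equation}
They commute, because
$\Delta_c\chi(z,\ve)+\Delta_{c'}\chi(z+c\ve,\ve)=\Delta_{c+c'}\chi(z,\ve)$.
Their first components show that they generate a group isomorphic to
$\Z^2$.

\smallskip

Suppose that $F,G\in\Dsm(\R^n,0)$ commute and have Taylor series $f,g$. We
work in a neighborhood of the origin, which we shrink whenever necessary.
Write
\[
P=DF,\qquad Q=DG,\qquad\delta_F=F-\id,\qquad\delta_G=G-\id,\qquad
\eta=|\delta_F|+|\delta_G| .
\]
The real matrix $P(0)$ has the eigenvalue $1$ with multiplicity four, the
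simple eigenvalues $\pm2i$ and $\pm3i$, and the eigenvalue $4$ with
multiplicity $n-8$. Let $\lambda_1,\lambda_2$ be the eigenvalues of $P$
near $2i,3i$, and let $\Pi_1,\Pi_2$ be the corresponding complex spectral
projectors, of rank one. Define smooth functions
\[
\mu_k=\tr(\Pi_kQ),\qquad\ell_k=\log\big(\lambda_k/\lambda_k(0)\big),
\qquad m_k=\log\mu_k\qquad(k=1,2),
\]
with $\ell_k(0)=m_k(0)=0$. On $x=0$ the formal Jacobian matrices of $f$
and $g$ are block diagonal. Therefore the restrictions of these functions
to $x=0$ have the Taylor series
\begin{equation}\label{lm}
\ell_1\sim z+\frac\ve2,\qquad m_1\sim iz-\frac\ve2,\qquad
\ell_2\sim\ve+\Delta_1\psi,\qquad m_2\sim\Delta_i\psi .
\end{equation}

\smallskip

The commutation of $F$ and $G$ imposes linear equations on the two
displacements, up to quadratic errors.

\begin{Pro}\label{linear}
Near the origin one has
\begin{align}
(P-1)\delta_G-(Q-1)\delta_F&=O(\eta^2),\label{e1}\\
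d\ell_k(\delta_G)-dm_k(\delta_F)&=O(\eta^2)\qquad(k=1,2).\label{e2}
\end{align}
\end{Pro}

\begin{proof}
At a point $p$, the relation $FG=GF$ reads
\[
\delta_F(p+\delta_G)-\delta_F(p)=\delta_G(p+\delta_F)-\delta_G(p),
\]
which gives \eqref{e1}. Its derivative is
$P(p+\delta_G)Q(p)=Q(p+\delta_F)P(p)$, so
\begin{equation}\label{comm}
[P,Q]=dQ(\delta_F)\,P-dP(\delta_G)\,Q+O(\eta^2).
\end{equation}
We drop the index $k$. By \eqref{comm}, $[P,Q]=O(\eta)$. Since $\Pi$ is a
contour integral of the resolvent of $P$, it follows that
$[\Pi,Q]=O(\eta)$. As $\Pi Q\Pi=\mu\Pi$, both $Q\Pi$ and $\Pi Q$ equal
$\mu\Pi+O(\eta)$. From $\Pi^2=\Pi$ we get $d\Pi=\Pi\,d\Pi+d\Pi\,\Pi$ and
$\tr(\Pi\,d\Pi)=0$. Hence $\tr(d\Pi\,P)=0$ and $\tr(d\Pi\,Q)=O(\eta)$,
that is,
\[
d\lambda=\tr(\Pi\,dP),\qquad d\mu=\tr(\Pi\,dQ)+O(\eta).
\]
Now multiply \eqref{comm} by $\Pi$ and take the trace. The left-hand side
gives zero, because $\Pi$ commutes with $P$. We obtain
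$\lambda\,d\mu(\delta_F)-\mu\,d\lambda(\delta_G)=O(\eta^2)$, and division
by $\lambda\mu$ gives \eqref{e2}.
\end{proof}

The formal maps $f$ and $g$ fix the $z$-plane pointwise. A flat
perturbation of a single map could destroy these fixed points. For a
commuting pair they persist, by an argument in the spirit of Stowe's
stability theorem for stationary points \cite{St}.

\begin{Pro}\label{surface}
There is a smooth surface $Z$, the graph of a flat map
$z\mapsto(\ve,x)$, that is fixed pointwise by $F$ and by $G$.
\end{Pro}

\begin{proof}
We denote components by superscripts. Define $Z$ by the equations
$\delta_F^z=0$ and $\delta_F^x=0$. Their linear parts are $\ve$,
$(2i-1)s_1$, $(3i-1)s_2$ and $3y$, so $Z$ is a smooth graph over the
$z$-plane. The unique formal solution of the equations is $\ve=0$, $x=0$.
Thus $Z$ is the graph of a flat map.

Let a point of $Z$ tend to the origin. In \eqref{e1} and \eqref{e2} we may
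replace the coefficients by their values at the origin, at the cost of an
error $o(\eta)$. From \eqref{e1} we get
\[
\delta_G^\ve=i\,\delta_F^\ve+o(\eta),\qquad\delta_G^x=o(\eta).
\]
Since $\psi\in z^2\C[[z]]$, the series $\Delta_c\psi$ have no linear
terms. By \eqref{lm}, equation \eqref{e2} for $k=2$ and for $k=1$ then
gives
\[
\delta_G^\ve=o(\eta),\qquad
\delta_G^z+\tfrac12\delta_G^\ve+\tfrac12\delta_F^\ve=o(\eta).
\]
All components of $\delta_F$ and $\delta_G$ are therefore $o(\eta)$. This
means that $\eta=o(\eta)$ on $Z$, so $\eta$ vanishes on $Z$ near the
origin.
\end{proof}

\section{The Cauchy--Riemann equations as an obstruction}

We keep the hypotheses of Section \ref{fixed}. We first construct a
complex structure on $Z$, together with coordinates adapted to $F$ and
$G$.

\smallskip

Along $Z$ the matrices $P$ and $Q$ commute, and they are the identity on
$TZ$. Let $\pi$ be the real spectral projector of $P|_Z$ for the four
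eigenvalues near $1$. Its image $E$ and its kernel $E'$ are invariant
under $P$ and $Q$. We have $E=TZ\oplus\cN$, where $\cN$ is the image of
the $\ve$-plane under $\pi$. By \eqref{fg}, the bundles $TZ$, $\cN$, $E'$
agree to infinite order at the origin with the coordinate subspaces of
$z$, $\ve$, $x$. On $\cN$ write
\[
P-1=N_F+K_F,\qquad Q-1=N_G+K_G,
\]
where $N_F,N_G$ take values in $TZ$ and $K_F,K_G$ take values in $\cN$.

\smallskip

The map $N_F$ is invertible. In the parameter $z$, the endomorphism
$J=N_GN_F^{-1}$ of $TZ$ differs from multiplication by $i$ by a flat term.
Let $\tau$ be its eigenvalue near $i$. Then $\tau-i$ is flat, and
$(J-\re\tau)/\im\tau$ is a smooth almost complex structure on $Z$. By the
existence of isothermal coordinates \cite{Ch}, every smooth almost complex
structure on a surface has local holomorphic coordinates. We choose such a
coordinate $\zeta$, centered at the origin, and write
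$\partial=\partial/\partial\zeta$ and $\db=\partial/\partial\bar\zeta$. In
this coordinate $J$ is multiplication by $\tau$. The Taylor series
$\hat\zeta$ of $\zeta$ belongs to $\C[[z]]$.

\smallskip

Identify $\cN$ with $\C$ by means of $d\zeta\circ N_F$, and denote the
fiber coordinate by $v$. Identify $E'$ with the $x$-space by means of
$1-\pi$. Adding vectors of $\cN$ and $E'$ to points of $Z$, we get new
coordinates $(\zeta,v,x)$ near the origin, in which
\begin{equation}\label{expand}
\begin{aligned}
F&=\big(\zeta+v+O(|v|^2),\ v+K_Fv+r_F+O(|v|^3),\
\Lambda_Fx+q_F+O(|v|^3)\big),\\
G&=\big(\zeta+\tau v+O(|v|^2),\ v+K_Gv+r_G+O(|v|^3),\
\Lambda_Gx+q_G+O(|v|^3)\big),
\end{aligned}
\end{equation}
up to further terms $O(|v||x|+|x|^2)$. Here $r_F,r_G,q_F,q_G$ are
homogeneous quadratic polynomials in $v,\bar v$, all coefficients are
smooth functions of $\zeta$, and $\Lambda_F-1$ is invertible.

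\smallskip

At the level of Taylor series, the new coordinates are
$(\hat\zeta(z),\hat\zeta'(z)\ve,x)$. The second component of $F$ thus has
Taylor series $\hat\zeta'(z+\ve)\ve$, which is a series in $\zeta,v$ alone
of the form $v+O(v^2)$. If we write
\[
K_Fv=\kappa_1v+\kappa_2\bar v,\qquad
r_F=\alpha v^2+\beta v\bar v+\gamma\bar v^2,
\]
it follows that
\begin{equation}\label{flat}
\kappa_1,\quad\kappa_2,\quad\gamma,\quad\tau-i\qquad\text{are flat.}
\end{equation}

\smallskip

To show that these four functions vanish we use Carleman's unique
continuation principle in the following form: {\em a flat germ
$e:(\C,0)\to\C^k$ that satisfies $|\db e|\leq C|e|$ is zero}. It follows
from the similarity principle \cite[\S2]{FHS}, according to which a
solution of this inequality is locally the product of a continuous
invertible matrix and a holomorphic vector.

\begin{Pro}\label{rigid}
Near the origin one has $K_F=K_G=0$ and $\tau=i$.
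\end{Pro}

\begin{proof}
We compare $FG$ and $GF$ on $x=0$. After one of the maps has been applied
we have $x=O(|v|^2)$, and this affects the first two components of the
composite only by $O(|v|^3)$.

The linear terms of the first component give $K_G=\tau K_F$. The quadratic
terms of the second component give
\begin{multline*}
dK_F(\tau v)(1+K_G)v+(1+K_F)\,r_G(v)+r_F\big((1+K_G)v\big)\\
=dK_G(v)(1+K_F)v+(1+K_G)\,r_F(v)+r_G\big((1+K_F)v\big).
\end{multline*}
Hence $dK_F(\tau v)v-\tau\,dK_F(v)v=O(\|K_F\|\,|v|^2)$. The left-hand side
of this estimate equals
\[
(\bar\tau-\tau)\,\bar v\,\big(v\,\db\kappa_1+\bar v\,\db\kappa_2\big).
\]
Thus $|\db\kappa_1|+|\db\kappa_2|\leq C(|\kappa_1|+|\kappa_2|)$. By
\eqref{flat} and unique continuation, $K_F=K_G=0$.

\smallskip

Next replace $x$ by $x+(\Lambda_F-1)^{-1}q_F$. This preserves the form
\eqref{expand}, leaves $\tau$, $r_F$ and $r_G$ unchanged, and makes
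$q_F=0$. The quadratic terms in the third component of $FG=GF$ now give
$\Lambda_Fq_G=q_G$, so $q_G=0$ as well. Let $F_0,G_0$ be the maps of
$(\zeta,v)$ given by the first two components of $F,G$ on $x=0$. The third
components are $O(|v|^3)$ there, so
\begin{equation}\label{almost}
F_0G_0=G_0F_0+O(|v|^4).
\end{equation}
Consider the real vector fields
\[
X=v\partial+\bar v\db+r_F\partial_v+\bar r_F\partial_{\bar v},\qquad
Y=\tau v\partial+\bar\tau\bar v\db+r_G\partial_v
+\bar r_G\partial_{\bar v}.
\]
If a smooth function $e$ is $O(|v|^k)$, then $Xe=O(|v|^{k+1})$, and
Taylor's formula gives $e\circ F_0-e=Xe+O(|v|^{k+2})$. The same holds for
$G_0$ and $Y$. Applying this twice, we find
\[
e\circ G_0\circ F_0-e\circ F_0\circ G_0=[X,Y]e+O(|v|^{k+3}).
\]
Take $e=\zeta$ with $k=0$, and $e=v$ with $k=1$. The functions
$[X,Y]\zeta$ and $[X,Y]v$ are homogeneous in $v,\bar v$, of degrees two
and three. By \eqref{almost} both vanish.

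\smallskip

The equation $[X,Y]\zeta=0$ says that $r_G=X(\tau v)$. So the coefficients
of $r_G=\alpha'v^2+\beta'v\bar v+\gamma'\bar v^2$ are
\[
\alpha'=\tau\alpha+\partial\tau,\qquad\beta'=\tau\beta+\db\tau,\qquad
\gamma'=\tau\gamma .
\]
The equation $[X,Y]v=0$ says that $Xr_G=Yr_F$. Its coefficients of
$\bar v^3$ and of $v^3$ are
\begin{align}
\db\gamma'+\gamma\beta'+2\bar\alpha\gamma'
&=\bar\tau\,\db\gamma+\gamma'\beta+2\overline{\alpha'}\gamma,\label{c1}\\
\partial\alpha'+2\alpha\alpha'+\bar\gamma\beta'
&=\tau\,\partial\alpha+2\alpha'\alpha+\overline{\gamma'}\beta .\label{c2}
\end{align}
By \eqref{c1}, $(\tau-\bar\tau)\db\gamma$ is a smooth multiple of
$\gamma$. Unique continuation gives $\gamma=\gamma'=0$. Equation
\eqref{c2} then reduces to
\[
\partial(\partial\tau)+\alpha\,\partial\tau=0 .
\]
Unique continuation, applied to the flat function
$\overline{\partial\tau}$, gives $\partial\tau=0$. Finally $\bar\tau+i$ is
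holomorphic and flat, so $\tau=i$.
\end{proof}

With this in hand, the multipliers of $F$ and $G$ produce holomorphic
functions on $Z$.

\begin{The}\label{pair}
Let $n\geq8$ and $\psi\in z^2\C[[z]]$. The commuting formal
diffeomorphisms $f,g$ of \eqref{fg} are the Taylor series of two commuting
germs of smooth diffeomorphisms if and only if $\psi$ converges. In
particular, $\psi=\sum_{k\geq2}k!\,z^k$ gives a subgroup of
$\Dfo(\R^n,0)$, isomorphic to $\Z^2$, that has no realization.
\end{The}

\begin{proof}
If $\psi$ converges, then $f$ and $g$ are themselves analytic germs.

Conversely, let $F,G$ be commuting lifts. Since $\delta_F$ and $\delta_G$
vanish on $Z$, we can differentiate \eqref{e2} at a point of $Z$ in the
direction of a vector $\nu\in\cN$. This gives
\[
d\ell_k\big((Q-1)\nu\big)=dm_k\big((P-1)\nu\big).
\]
By Proposition \ref{rigid}, $\xi=(P-1)\nu$ is an arbitrary tangent vector
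to $Z$, and $(Q-1)\nu=i\xi$ in the coordinate $\zeta$. So
$d\ell_k(i\xi)=dm_k(\xi)$ on $Z$. The antilinear part of this identity is
$\db m_k=-i\,\db\ell_k$, and therefore the functions
\[
W_k=\tfrac12(\ell_k-i\,m_k)|_Z\qquad(k=1,2)
\]
are holomorphic on $Z$.

By \eqref{lm} and Proposition \ref{surface}, the Taylor series of $W_1$
and $W_2$ in the parameter $z$ are $z$ and $\psi(z)$. In particular $W_1$
is a holomorphic coordinate, and $W_2=\Theta(W_1)$ for a convergent power
series $\Theta$. Taking Taylor series we find $\psi=\Theta$.
\end{proof}

Together with Proposition \ref{vfree}, this settles the case of abelian
groups.

\begin{The}\label{abelian}
For a finitely generated abelian group $\Gamma$ the following are
equivalent.
\begin{enumerate}
\item The rank of $\Gamma$ is at most one.
\item For every $n$, every homomorphism $\Gamma\to\Dfo(\R^n,0)$ has a
realization.
\item For every $n$, every subgroup of $\Dfo(\R^n,0)$ isomorphic to
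$\Gamma$ has a realization.
\end{enumerate}
\end{The}

\begin{proof}
A group as in (1) is virtually free, so Proposition \ref{vfree} gives (2).
Clearly (2) implies (3). If the rank is at least two, write
$\Gamma=\Z^2\times\Gamma'$, and choose a faithful linear action of
$\Gamma'$ on some $\R^{n-8}$. Let $\Gamma'$ act in this way on the
variable $y$, and let $\Z^2$ act by \eqref{fg} with $\psi$ divergent. The
two actions commute and embed $\Gamma$ in $\Dfo(\R^n,0)$. By Theorem
\ref{pair} the image has no realization.
\end{proof}

These results can also be read in terms of foliations. The holonomy of a
leaf $M$ of a smooth foliation of codimension $n$ is a homomorphism
$\pi_1(M)\to\Dsm(\R^n,0)$. Theorem \ref{pair} gives a formal holonomy, for
the two-dimensional torus in codimension eight, that no smooth foliation
has. Theorem \ref{plane} does the same in codimension two, for any closed
manifold whose fundamental group is presented by \eqref{rel}. In that case
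the $3$-jet of the holonomy already extends to a formal holonomy and to no
smooth one.

\smallskip

We do not know the least dimension in which a formal action of $\Z^2$ can
fail to have a realization. The case $n=1$ of the general problem also
remains open. The proof of Theorem \ref{plane} depends on orbits of $ab$
that approach the fixed point in both time directions, and a germ of
diffeomorphism of the real line has no such orbits other than the fixed
point itself.

\end{document}
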